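\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cG}{\mathcal{G}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Adding random edges to dense graphs, without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bohman, Frieze, Krivelevich and Martin used the Regularity Lemma to find how many random edges must be added to a dense graph to create a clique of fixed size. We deduce their theorem from the classical small subgraph threshold by symmetry and Jensen's inequality. We also give short first moment proofs of their results on diameter $5$ and $k$-connectivity.
\end{abstract}

\section{Introduction}

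Given a graph $H$ on $[n]$, let $R$ be a uniformly random set of $m$ of its non-edges, and let $G_{H,m}$ be the result of adding $R$ to $H$. (If $H$ has fewer than $m$ non-edges, add them all.) For a constant $0<d<1$, write $\cG(n,d)$ for the family of graphs on $[n]$ in which every degree is at least $dn$. This model is due to Bohman, Frieze and Martin~\cite{BFM}. An event holds \whp\ if its probability tends to $1$ as $n\to\infty$.

When $H$ is empty we obtain the Erd\H{o}s--R\'enyi graph $G_{n,m}$, whose small subgraphs are well understood. Let $\rho(F)$ be the maximum of $e(F')/v(F')$ over the subgraphs $F'$ of $F$ with $v(F')>0$.

\begin{theorem}[Erd\H{o}s and R\'enyi~\cite{ER}, Bollob\'as~\cite{B}; see {\cite[Section 3.1]{JLR}}]\label{small}
Let $F$ be a fixed graph with at least one edge. If $m=\omega(n^{2-1/\rho(F)})$, then \whp\ $G_{n,m}$ contains a copy of $F$.
\end{theorem}

This is the only result on graphs that we use without proof. From it we derive the main theorem of Bohman, Frieze, Krivelevich and Martin.

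\begin{theorem}[{\cite[Theorem 2]{BFKM}}]\label{Kr}
Fix integers $r>r_0\ge2$ and a constant $d$ with $\frac{r_0-2}{r_0-1}<d\le\frac{r_0-1}{r_0}$. Put $\ell=\lceil r/r_0\rceil$.
\begin{enumerate}
\item If $m=\omega(n^{2-2/(\ell-1)})$, then for every $H\in\cG(n,d)$, \whp\ $G_{H,m}$ contains $K_r$.
\item There is a graph $H_0$ on $[n]$ of minimum degree at least $\lfloor dn\rfloor$ such that \whp\ $G_{H_0,m}$ is $K_r$-free whenever $m=o(n^{2-2/(\ell-1)})$.
\end{enumerate}
\end{theorem}

The rounding in (b) is left implicit in~\cite{BFKM}. Remark~\ref{round} removes it in every case where the unrounded statement is true.

The proof of (a) in~\cite{BFKM} also uses Theorem~\ref{small}. In addition, it applies the Regularity Lemma and Tur\'an's theorem to find $r_0$ pairwise regular clusters. It then builds the clique in $r_0$ rounds, controlling common neighborhoods after each round. Krivelevich, Sudakov and Tetali~\cite{KST} extended the theorem to all fixed graphs. Further extensions to vertex Ramsey properties, by Das, Morris and Treglown~\cite{DMT} and by Calbet, Falgas-Ravry and Hyde~\cite{CFH}, again begin with a regular partition.

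We reverse the order and look at the random edges first. They contain many disjoint copies of $K_\ell$, and by symmetry these sit at uniformly random places. By convexity, $H$ joins $r_0$ random $\ell$-sets completely with probability bounded away from zero. So among many groups of $r_0$ cliques, one is completely joined. No part of $H$ has to be selected in advance.

Both ingredients are known. The convexity argument (Lemma~\ref{join}) goes back to K\H{o}v\'ari, S\'os and Tur\'an~\cite{KoST} and Erd\H{o}s~\cite{E}, and its conclusion is a case of the supersaturation theorem of Erd\H{o}s and Simonovits~\cite{ES}. Supersaturation has been applied to this model before, for example in~\cite{HMT}. Aigner-Horev, Hefetz and Krivelevich~\cite[Section 2]{AHK} used the uniform position of a path in a random graph to construct minors. What we add is the observation that these two facts suffice for Theorem~\ref{Kr}. One could instead follow supersaturation by the standard second moment or Janson estimate for a prescribed family of copies, as stated in~\cite[Section 2]{DMT}. Symmetry makes that estimate, and the passage through the binomial model, unnecessary.

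Two other results of~\cite{BFKM} were proved by partitioning $H$, and neither needs a partition. The first was obtained there from the Regularity Lemma. We prove it with an explicit bound.

\begin{theorem}\label{diam}
For $H\in\cG(n,d)$ we have
\[ \Pr\bigl(\diam(G_{H,m})>5\bigr)\le d^{-2}(1-d^2)^m. \]
In particular, $\omega(1)$ random edges give diameter at most $5$ \whp.
\end{theorem}

The second was obtained from a partition into highly connected parts, based on Mader's theorem.

\begin{theorem}\label{conn}
If $H\in\cG(n,d)$, $1\le k\le dn/4$ and $m\ge 6k/d^2+\omega(1)$, then \whp\ $G_{H,m}$ is $k$-connected.
\end{theorem}

This covers both cases of \cite[Theorem 6(a)]{BFKM}: bounded $k$ with $m=\omega(1)$, and $\omega(1)\le k\le d^2n/32$ with $m=640k/d^2$.

Section~2 contains a coupling and the convexity lemma. Theorems~\ref{Kr}, \ref{diam} and~\ref{conn} are proved in Sections~3, 4 and~5 respectively.

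\section{Preliminaries}

Throughout, $N(v)$ is the neighborhood of $v$ in $H$. We may assume that $H$ has at least $m$ non-edges.

Let $(a_1,b_1),(a_2,b_2),\dots$ be independent uniform elements of $[n]^2$, regarded as edges, with loops ignored. Take the first $m$ distinct edges to form $G_{n,m}$, and the first $m$ distinct edges outside $H$ to form $R$. Both have the right distribution, and
\begin{equation}\label{couple}
\{a_ib_i: i\le m,\ a_i\ne b_i\}\subseteq G_{n,m}\subseteq G_{H,m}.
\end{equation}

Call a collection of lists of vertices \emph{joined} if any two entries from different lists are adjacent in $H$. A list may contain repetitions.

\begin{lemma}\label{join}
Let $H\in\cG(n,d)$ and suppose that $\gamma=1-(r_0-1)(1-d)>0$. Form $r_0$ lists of length $\ell$, choosing all entries independently and uniformly from $[n]$. Then the lists are joined with probability at least $c=\gamma^{r_0\ell^{r_0}}$.
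\end{lemma}

\begin{proof}
For $0\le i\le r_0$, let $q_i$ be the probability that $r_0$ random lists are joined when the first $i$ have length $\ell$ and the others have length $1$. Any $r_0-1$ or fewer vertices have at least $n-(r_0-1)(1-d)n=\gamma n$ common neighbors. Choosing vertices one at a time therefore gives $q_0\ge\gamma^{r_0}$.

To compare $q_{i-1}$ with $q_i$, expose all the lists except the $i$th. If they are joined, let $Z$ be the proportion of vertices adjacent to all their entries. Otherwise let $Z=0$. By Jensen's inequality,
\[ q_i=\Ex[Z^\ell]\ge(\Ex Z)^\ell=q_{i-1}^{\,\ell}. \]
Hence $q_{r_0}\ge q_0^{\,\ell^{r_0}}\ge c$.
\end{proof}

\section{Complete subgraphs}

\begin{proof}[Proof of Theorem~\ref{Kr}]
For (b) we use the example from~\cite{BFKM}, the balanced complete $r_0$-partite graph $H_0$. It has minimum degree $\lfloor(1-1/r_0)n\rfloor\ge\lfloor dn\rfloor$, and it has $M=\Theta(n^2)$ non-edges. A copy of $K_r$ has at least $\ell$ vertices in some part, and these span a clique in $R$. Since $m/M=o(n^{-2/(\ell-1)})$, the probability that $R$ contains $K_\ell$ is at most $n^\ell(m/M)^{\binom{\ell}{2}}=o(1)$.

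For (a), note that the lower bound on $d$ says exactly that $\gamma>0$. Fix a positive integer $t$. Let $F$ consist of $tr_0$ disjoint copies of $K_\ell$, arranged in $t$ groups of $r_0$. Call a map $V(F)\to[n]$ \emph{good} if, for at least one group, the images of its $r_0$ cliques are joined.

A uniformly random map treats the groups independently. By Lemma~\ref{join}, it fails to be good with probability at most $(1-c)^t$. It is also injective with probability $1-o(1)$. Thus a uniformly random injection fails to be good with probability at most $(1-c)^t+o(1)$.

As $\rho(F)=(\ell-1)/2$, Theorem~\ref{small} shows that \whp\ $G_{n,m}$ contains $F$. Condition on this event, and choose $\phi$ uniformly among the embeddings of $F$ in $G_{n,m}$. The distribution of $\phi$ is invariant under permutations of $[n]$, so $\phi$ is a uniformly random injection.

If $\phi$ is good, then some group gives $r_0$ disjoint $\ell$-cliques of $G_{n,m}$ with all edges between them present in $H$. By~\eqref{couple}, they form a clique of $G_{H,m}$ on $r_0\ell\ge r$ vertices. Therefore
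\[ \limsup_{n\to\infty}\Pr(G_{H,m}\text{ is $K_r$-free})\le(1-c)^t. \]
Since $t$ was arbitrary, the proof is complete.
\end{proof}

\begin{remark}\label{round}\upshape
For large $n$ the graph $H_0$ belongs to $\cG(n,d)$, unless $d=1-1/r_0$ and $r_0\nmid n$. In that case there are three possibilities.

If $r=r_0+1$, the floor is necessary. Indeed, every $H\in\cG(n,d)$ then has minimum degree strictly above $(1-1/r_0)n$. Any $r_0$ vertices have a common neighbor, so $H$ already contains $K_r$.

If $r_0+2\le r\le2r_0$, then $m=0$ for large $n$. The balanced complete $(r_0+1)$-partite graph is an example in $\cG(n,d)$.

If $r>2r_0$, then $\ell\ge3$. Add to each part of $H_0$ disjoint paths, each with one or two edges, that cover the part. The new graph is in $\cG(n,d)$ and still has $M=\Theta(n^2)$ non-edges. An $\ell$-set inside a part that spans exactly $f$ added edges meets at most $\ell-f$ of the paths, so there are $O(n^{\ell-f})$ such sets. Here $f\le\ell-1<\binom{\ell}{2}$. The expected number of these sets that become cliques is thus
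\[ O\Bigl(n^{\ell-f}(m/M)^{\binom{\ell}{2}-f}\Bigr)=o\bigl(n^{-f+2f/(\ell-1)}\bigr)=o(1). \]
Summing over $f$ gives (b) as before.
\end{remark}

\begin{remark}\upshape
As noted in~\cite{BFKM}, part (a) holds under a condition on the average degree, and our proof gives this too. Suppose that $e(H)\ge dn^2/2$, and fix $\frac{r_0-2}{r_0-1}<d'<d$. Repeatedly delete a vertex whose degree is less than $d'$ times the current number of vertices. At most $d'n(n+1)/2$ edges are lost, so for large $n$ at least $\beta n$ vertices survive, where $\beta=\beta(d,d')>0$. The random lists fall inside the surviving graph with probability at least $\beta^{r_0\ell}$, and Lemma~\ref{join} applies there with $d'$. Only the constant $c$ changes.

The proof also gives the upper bound of~\cite{KST} for any fixed graph $J$. Partition $J$ into induced subgraphs $J_1,\dots,J_{r_0}$, and let each group of $F$ consist of disjoint copies of these. If $\mu=\max_i\rho(J_i)>0$, then $m=\omega(n^{2-1/\mu})$ random edges create a copy of $J$ \whp.
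\end{remark}

\section{Diameter}

\begin{proof}[Proof of Theorem~\ref{diam}]
Call $(x,y)\in[n]^2$ \emph{far} if the distance from $x$ to $y$ in $G_{H,m}$ exceeds $3$. By~\eqref{couple}, this requires that none of $(a_1,b_1),\dots,(a_m,b_m)$ lies in $N(x)\times N(y)$. The expected number of far pairs is therefore at most $n^2(1-d^2)^m$.

If two vertices $u,w$ are at distance greater than $5$, then every pair in $N(u)\times N(w)$ is far. This gives at least $d^2n^2$ far pairs, and Markov's inequality finishes the proof.
\end{proof}

\section{Vertex connectivity}

\begin{proof}[Proof of Theorem~\ref{conn}]
Call an ordered pair $(x,y)$ of distinct vertices \emph{separable} if deleting fewer than $k$ other vertices can separate $x$ from $y$ in $G_{H,m}$.

Fix $x\ne y$ and read $(a_1,b_1),\dots,(a_m,b_m)$ in order. Accept $(a_i,b_i)$ if it lies in $N(x)\times N(y)$ and avoids $x$, $y$ and the vertices of all previously accepted pairs. By~\eqref{couple}, the accepted pairs give internally disjoint paths $xa_ib_iy$, of length $2$ when $a_i=b_i$. So if $k$ pairs are accepted, then $(x,y)$ is not separable.

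Until $k$ pairs have been accepted, at most $2k\le dn/2$ vertices must be avoided. Each new pair is then accepted with conditional probability at least $d^2/4$. With $B\sim\mathrm{Bin}(m,d^2/4)$, we obtain
\[ \Pr\bigl((x,y)\text{ is separable}\bigr)\le\Pr(B<k)\le2^k\,\Ex[2^{-B}]=2^k(1-d^2/8)^m. \]

If $G_{H,m}$ is not $k$-connected, then deleting some set of fewer than $k$ vertices leaves at least two components. Each has at least $dn-k\ge dn/2$ vertices, so at least $d^2n^2/4$ pairs are separable. By Markov's inequality, this has probability at most $4d^{-2}2^ke^{-d^2m/8}$. Since $\log 2<6/8$, this is $o(1)$ for $m\ge6k/d^2+\omega(1)$.
\end{proof}

\end{document}
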